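\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{property}{Property}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A two-point proof of Hessian estimates for quotient equations]
{A two-point proof of interior Hessian estimates for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the interior Hessian estimate of Qiu--Yan and Li--Wu
for $k$-convex solutions of $\sigma_k(D^2u)/\sigma_\ell(D^2u)=1$ with $k-\ell\in\{1,2\}$,
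in every dimension and with an explicit constant.
It consists of one matrix inequality and one application of the maximum principle
to the Taylor remainder $u(x+h)-u(x)-h\cdot Du(x)$,
penalized as in the work of Hung--Liu--Trudinger on the $\sigma_2$ equation.
The equation is differentiated only once.
No auxiliary Dirichlet problem, integration by parts,
Pogorelov estimate or compactness argument is needed.
\end{abstract}

\maketitle
\tableofcontents

Keywords:
Hessian quotient equations, interior Hessian estimates, two-point maximum principle

2020 Mathematics Subject Classification:
Primary: 35B45; Secondary: 35B50, 35J60.

\section{Introduction}\label{sec.introduction}

The subject of this paper is the interior Hessian estimate for the equations
\begin{equation}\label{eqn.quotient}
\frac{\sigma_k(D^2u)}{\sigma_\ell(D^2u)}=1
\end{equation}
whose two degrees differ by one or two.
For a real symmetric matrix $M$, we write $\sigma_j(M)$
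for the elementary symmetric polynomial of degree $j$ in its eigenvalues $\lambda(M)$,
and $\sigma_0:=1$.
A $C^2$ function is $k$-convex when the eigenvalues of its Hessian
lie everywhere in the G\aa rding cone
\[
\Gamma_k:=\{\lambda\in\R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]

\begin{theorem}\label{thm.main}
Let $2\leq k\leq n$ and $\ell\in\{k-1,k-2\}$.
Every $k$-convex solution $u\in C^3(B_1)$ of \eqref{eqn.quotient} in $B_1\subset\R^n$ satisfies
\begin{equation}\label{eqn.main-C1}
|D^2u(0)|\leq\exp\Big(C(n,k)\big(1+\|Du\|_{L^\infty(B_1)}\big)^2\Big).
\end{equation}
Every $k$-convex solution $u\in C^3(B_2)$ of \eqref{eqn.quotient} in $B_2$ satisfies
\begin{equation}\label{eqn.main-C0}
|D^2u(0)|\leq\exp\Big(C(n,k)\big(1+\|u\|_{L^\infty(B_2)}\big)^2\Big).
\end{equation}
\end{theorem}

\begin{remark}
With unspecified constants $C(n,k,\|u\|_{C^1(B_1)})$ and $C(n,k,\|u\|_{L^\infty(B_2)})$,
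this is the main theorem of Li--Wu \cite[Theorem 1.1]{LW26c}.
The first bound had been obtained by Qiu--Yan \cite{QY26},
and the second follows from it and Chen's gradient estimate \cite{C15}.
Our contribution is the proof and the explicit constants, which we do not claim to be optimal.
\end{remark}

\begin{remark}
No such estimate holds when $k-\ell\geq3$; see \cite{P78,U90,Lu25}.
\end{remark}

\begin{remark}
The proof also covers the general Hessian equations of \cite[Proposition 4.1]{LW26c},
with one hypothesis fewer.
This is shown in Section \ref{sec.general}, which is not needed for Theorem \ref{thm.main}.
\end{remark}

Theorem \ref{thm.main} includes the equation $\sigma_2(D^2u)=1$.
For this equation the estimate is due to Heinz \cite{H59} when $n=2$,
to Warren--Yuan \cite{WY09} when $n=3$,
to Shankar--Yuan \cite{SY25} when $n=4$,
and to Li--Wu \cite{LW26b} for all $n$.
Results under additional convexity conditions
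can be found in \cite{GQ19,MSY19,SY20,M21}.

For quotients with $\ell\geq1$,
convex solutions were treated by Lu \cite{Lu25}, Lu--Tsai \cite{LT26},
Tsai \cite{T26} and Li--Wu \cite{LW26a},
and semiconvex ones by Mei--Yan \cite{MY26} and Dong--Zhang \cite{DZ26}.
Wu \cite{W26} assumed only $k$-convexity, for $2k>n$.
The full range was reached in \cite{QY26} and \cite{LW26c}.

\medskip

Two earlier approaches should be compared with ours.

The first is the separation-propagation method of \cite{LW26b},
on which both \cite{QY26} and \cite{LW26c} rest.
One solves an auxiliary nonlinear Dirichlet problem to get a function $v\geq u$,
and estimates its gradient and its behavior at the boundary.
Integration by parts bounds $v-u$ from below on a small ball,
and test functions going back to \cite{GQ19,Q24} spread this bound.
The gap $v-u$ then serves as the cutoff in a Pogorelov-type computation
with the twice differentiated equation.
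In \cite{QY26} a specially designed auxiliary equation lets this computation finish the proof.
In \cite{LW26c} it gives a doubling inequality,
which is combined as in \cite{SY25} with an Alexandrov-type theorem
and Savin's small perturbation theorem.

The second uses maximum principles in several points.
These are classical for gradient estimates; see Ishii--Lions \cite{IL90}.
For second derivatives,
the Taylor remainder is the flat analogue of the two-point function
in the non-collapsing estimates of Andrews--Langford--McCoy \cite{ALM13} and Brendle \cite{B15}.
The work closest to ours is that of Hung--Liu--Trudinger \cite{HLT26}
on the $\sigma_2$ and Monge--Amp\`ere equations.
They prove the interior estimate for $\sigma_2(D^2u)=f$, even for Dini continuous $f$,
by comparing a second difference of $u$ at three collinear points
with a logarithmic profile plus a quadratic localization term.
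Their argument combines a translation of the three points, a reflected variation,
and inequalities specific to $\sigma_2$ which bound a linearized coefficient at the middle point from below.
In an earlier paper, which we know through the account in \cite[Section 1]{HLT26},
they treated the same two equations with $f\in C^1$
by applying a two-point maximum principle to the once differentiated equation.

\medskip

Our proof is of the second kind.
As in \cite{QY26}, adding a variable reduces \eqref{eqn.quotient}
to $F(D^2u)=1$ with $F:=\sigma_k/\sigma_{k-1}$.
For $K:=1+\|Du\|_{L^\infty(B_1)}$ we show that
\[
\Phi(x,h):=u(x+h)-u(x)-h\cdot Du(x)-8K|h||x|^2-\omega(|h|)\leq0,
\qquad
\omega''(t)=\frac1{\ve+Nt},
\]
which gives $D^2u(0)\leq\ve^{-1}I$.
Up to normalization and the exact form of the last two terms,
$\Phi$ is the limit of the function in \cite{HLT26} as the middle point tends to an endpoint,
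and $\omega'$ is their logarithmic profile.

What makes the proof short, and lets it reach the quotient equations,
is the way the two points are moved.
Suppose that $\Phi$ has a positive maximum at $(x,te_1)$, and put $y:=x+te_1$.
Moving $y$ along $e_1$, as is also done in \cite{HLT26}, gives $u_{11}(y)\leq a:=\omega''(t)$.
Now move $x$ freely, and let $y$ follow only the part of the motion orthogonal to $e_1$.
This gives
\[
\begin{pmatrix}b&0\\0&(u_{ij}(y))_{i,j\geq2}\end{pmatrix}
\leq D^2u(x)+tD^2u_1(x)+16Kt\,I
\quad\text{for some }b\geq\omega''(t/2).
\]
The matrix on the left arises from $D^2u(y)$ in two steps.
Erasing the entries $u_{1j}(y)$, $j\geq2$, does not decrease $F$, by concavity.
Raising the first entry to $b$ then increases $F$ by at least
$\frac1{4k}(\frac1a-\frac1b)\geq\frac{Nt}{8k}$.
On the other hand, by concavity and the differentiated equation,
the inequality allows an increase of less than $16nKt$.
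This is a contradiction for $N=128nkK$.

The only results quoted in the proof of Theorem \ref{thm.main}
are the classical facts in Property \ref{prop.classical}.
The gradient estimate needed for \eqref{eqn.main-C0}
follows in a few lines from the same two variations, so we include it.

\section{Preliminaries}\label{sec.preliminaries}

In this section and the next, $2\leq k\leq n$ and
\[
F(M):=\frac{\sigma_k(M)}{\sigma_{k-1}(M)},
\qquad
F^{ij}(M):=\frac{\partial F}{\partial M_{ij}}(M).
\]
We write $M\in\Gamma_k$ for $\lambda(M)\in\Gamma_k$,
sum over repeated indices, and put $s^+:=\max\{s,0\}$.
As usual, $\sigma_j=0$ when $j$ exceeds the number of variables.
For the following facts see \cite{CNS85}, \cite[Section 2]{HS99} and \cite{Tru95}.

\begin{property}\label{prop.classical}
\leavevmode
\begin{enumerate}
\item
The symmetric matrices in $\Gamma_k$ form an open convex cone,
which is preserved by adding nonnegative matrices.
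On this cone $F$ is concave and $(F^{ij})$ is positive definite.
\item
If $(s,\lambda')\in\Gamma_k$ with $\lambda'\in\R^{n-1}$,
then $\sigma_j(\lambda')>0$ for $0\leq j\leq k-1$.
\item
\textup{(Newton's inequality)}
$\sigma_{k-2}(\lambda')\sigma_k(\lambda')\leq\frac{k-1}{k}\sigma_{k-1}(\lambda')^2$
for every $\lambda'\in\R^{n-1}$.
\end{enumerate}
\end{property}

The identity $\sum_i\partial\sigma_j/\partial\lambda_i=(n-j+1)\sigma_{j-1}$ gives
\begin{equation}\label{eqn.trace}
\sum_{i=1}^nF^{ii}=(n-k+1)-(n-k+2)\frac{\sigma_k\sigma_{k-2}}{\sigma_{k-1}^2}<n
\quad\text{in }\Gamma_k.
\end{equation}

For a symmetric $n\times n$ matrix $Y$ and $s\in\R$, set
\[
Y':=(Y_{ij})_{i,j\geq2},
\qquad
Y[s]:=\begin{pmatrix}s&0\\0&Y'\end{pmatrix}.
\]
The next lemma is the matrix inequality behind the proof.
Newton's inequality is used in it as in \cite[Lemma 2.1]{QY26}.

\begin{lemma}\label{lem.matrix}
Let $X,Y\in\Gamma_k$ satisfy $F(X)=F(Y)=1$, and let $Y_{11}\leq a\leq b$. Then
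\begin{equation}\label{eqn.matrix}
F^{ij}(X)\big(Y[b]-X\big)_{ij}\geq\frac1k\int_a^b\frac{ds}{(1+s^+)^2}.
\end{equation}
\end{lemma}

\begin{proof}
With $R:=\diag(-1,1,\dots,1)$ we have $Y[Y_{11}]=\frac12(Y+RYR)$,
and $RYR$ has the same eigenvalues as $Y$.
Property \ref{prop.classical}(1) therefore gives
\begin{equation}\label{eqn.average}
Y[s]\in\Gamma_k\quad\text{and}\quad F(Y[s])\geq1\qquad\text{for all }s\geq Y_{11}.
\end{equation}
Put $p:=\sigma_{k-2}(Y')$, $q:=\sigma_{k-1}(Y')$ and $d:=q^2-p\,\sigma_k(Y')$.
By Property \ref{prop.classical}(2) and (3), $p,q>0$ and $d\geq q^2/k$.
For $s\geq Y_{11}$ we have $q+sp=\sigma_{k-1}(Y[s])>0$ and
\[
1\leq F(Y[s])=\frac{\sigma_k(Y')+sq}{q+sp}=\frac qp-\frac{d}{p(q+sp)}.
\]
Hence $p<q$, so that $q+sp\leq q(1+s^+)$ and
\[
\frac{\partial}{\partial s}F(Y[s])=\frac{d}{(q+sp)^2}\geq\frac1{k(1+s^+)^2}.
\]
By concavity and \eqref{eqn.average},
the left-hand side of \eqref{eqn.matrix} is at least
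$F(Y[b])-1\geq F(Y[b])-F(Y[a])$.
Integrating the last display over $[a,b]$ finishes the proof.
\end{proof}

\section{Proof of the theorem}\label{sec.proof}

\subsection{The Hessian estimate}

\begin{lemma}\label{lem.Hessian}
Let $u\in C^3(B_1)$ be a $k$-convex solution of $F(D^2u)=1$
with $|Du|\leq K$ in $B_1$, where $K\geq1$. Then
\[
|D^2u(0)|\leq2n^2e^{512nkK^2}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1. The auxiliary function.}
Set
\[
N:=128nkK,\qquad r:=\frac1{2N},\qquad\ve:=\frac12e^{-4KN},
\]
and define $\omega\geq0$ on $[0,r]$ by
\[
\omega(0)=\omega'(0)=0,\qquad\omega''(t)=\frac1{\ve+Nt}.
\]
The function $\omega''$ is decreasing, convex, and at least $1$.
In particular $\omega'$ is concave, and so
\begin{equation}\label{eqn.omega-r}
\omega(r)\geq\frac r2\,\omega'(r)=\frac r{2N}\log\Big(1+\frac1{2\ve}\Big)\geq2Kr.
\end{equation}
We claim that
\[
\Phi(x,h):=u(x+h)-u(x)-h\cdot Du(x)-8K|h||x|^2-\omega(|h|)\leq0
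\quad\text{on }\ol{B_{1/2}}\times\ol{B_r}.
\]
Taking $x=0$ and $h\to0$ then gives $D^2u(0)\leq\omega''(0)I=\ve^{-1}I$.
Since $\Delta u>0$, it follows that $|D^2u(0)|\leq n^2/\ve$, which is the lemma.

Suppose that the claim fails.
The first three terms of $\Phi$ add up to at most $2K|h|$.
Thus $\Phi\leq0$ when $h=0$, when $|x|=1/2$, and, by \eqref{eqn.omega-r}, when $|h|=r$.
So $\Phi$ attains its maximum at an interior point $(x_0,h_0)$ with $h_0\neq0$.
Rotate the coordinates so that $h_0=t_0e_1$ with $0<t_0<r$, and put
\[
y_0:=x_0+t_0e_1,\qquad X:=D^2u(x_0),\qquad Y:=D^2u(y_0),\qquad g(x):=u_1(x)+8K|x|^2.
\]
For $t>0$ we then have
\begin{equation}\label{eqn.line}
\Phi(x,te_1)=u(x+te_1)-u(x)-tg(x)-\omega(t).
\end{equation}

\textit{Step 2. Conditions at the maximum.}
The equations $D_x\Phi=0$ and $D_h\Phi=0$ read
\[
t_0Dg(x_0)=Du(y_0)-Du(x_0)=\big(8K|x_0|^2+\omega'(t_0)\big)e_1.
\]
Together with the convexity of $\omega''$, they show that
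\begin{equation}\label{eqn.first}
Dg(x_0)=\mu e_1
\quad\text{with}\quad
\mu\geq\frac1{t_0}\int_0^{t_0}\omega''(t)\,dt\geq\omega''(t_0/2).
\end{equation}
Differentiating \eqref{eqn.line} twice in $t$ gives
\begin{equation}\label{eqn.Y11}
Y_{11}\leq\omega''(t_0)=:a.
\end{equation}
Next, the function of $z\in\R^n$
\[
\Phi\big(x_0+z,(t_0-z_1)e_1\big)
=u(y_0+z-z_1e_1)-u(x_0+z)-(t_0-z_1)g(x_0+z)-\omega(t_0-z_1)
\]
has a local maximum at $z=0$. Its Hessian there is
\[
Y[0]-X-t_0D^2g(x_0)+e_1\otimes Dg(x_0)+Dg(x_0)\otimes e_1-a\,e_1\otimes e_1\leq0.
\]
By \eqref{eqn.first}, this says
\begin{equation}\label{eqn.second}
Y[b]-X\leq t_0D^2g(x_0),\qquad b:=2\mu-a.
\end{equation}

\textit{Step 3. The contradiction.}
Since $\mu\geq\omega''(t_0/2)\geq a$, we have $b\geq\omega''(t_0/2)\geq a\geq1$. Hence
\[
\int_a^b\frac{ds}{(1+s)^2}
\geq\frac14\Big(\frac1a-\frac1b\Big)
\geq\frac14\Big(\frac1{\omega''(t_0)}-\frac1{\omega''(t_0/2)}\Big)
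=\frac{Nt_0}8.
\]
Differentiating the equation once gives $F^{ij}(X)u_{1ij}(x_0)=0$.
By \eqref{eqn.Y11} we may apply Lemma \ref{lem.matrix},
and with \eqref{eqn.second} and \eqref{eqn.trace} we obtain
\[
\frac{Nt_0}{8k}
\leq F^{ij}(X)\big(Y[b]-X\big)_{ij}
\leq t_0F^{ij}(X)g_{ij}(x_0)
=16Kt_0\sum_{i=1}^nF^{ii}(X)
<16nKt_0.
\]
This contradicts $N=128nkK$.
\end{proof}

\subsection{The gradient estimate}

The following version of Chen's estimate \cite{C15} is needed only for \eqref{eqn.main-C0}.
The auxiliary function is of the type used by Ishii--Lions \cite{IL90}.

\begin{lemma}\label{lem.gradient}
Let $u\in C^2(\ol{B_1})$ be a $k$-convex solution of $F(D^2u)=1$.
Then $|Du(0)|\leq8nk\osc_{B_1}u$.
\end{lemma}

\begin{proof}
Let $m:=\osc_{B_1}u>0$ and $N:=8nkm$. It suffices to show that
\[
\Psi(x,h):=u(x+h)-u(x)-4m|x|^2-N\big(|h|-\tfrac12|h|^2\big)\leq0
\quad\text{on }\ol{B_{1/2}}\times\ol{B_{1/2}}.
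\]
This holds when $h=0$, $|x|=1/2$ or $|h|=1/2$.
A positive maximum would therefore be attained at an interior point,
which after a rotation is $(x_0,t_0e_1)$ with $t_0>0$.
Put $X:=D^2u(x_0)$ and $Y:=D^2u(x_0+t_0e_1)$.
The second derivative tests for $t\mapsto\Psi(x_0,te_1)$
and $z\mapsto\Psi(x_0+z,(t_0-z_1)e_1)$ give
\[
Y_{11}\leq-N,\qquad Y[N]-X\leq8mI.
\]
Lemma \ref{lem.matrix} with $a=-N$ and $b=N$, together with \eqref{eqn.trace},
now yields $N/k<8nm$, contrary to the choice of $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

We may assume that the norms in the statement are finite.

\textit{Case 1. $\ell=k-1$.}
Lemma \ref{lem.Hessian} with $K:=1+\|Du\|_{L^\infty(B_1)}$ gives \eqref{eqn.main-C1}.
If $u$ is a solution in $B_2$, we apply Lemma \ref{lem.gradient} in the balls $B_1(x)$, $x\in B_1$,
and get $\|Du\|_{L^\infty(B_1)}\leq16nk\|u\|_{L^\infty(B_2)}$.
This gives \eqref{eqn.main-C0}.

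\textit{Case 2. $\ell=k-2$.}
Following \cite{QY26}, set $U(x,x_{n+1}):=u(x)+\frac12x_{n+1}^2$. Then
\[
\sigma_j(D^2U)=\sigma_j(D^2u)+\sigma_{j-1}(D^2u)>0\quad\text{for }1\leq j\leq k,
\]
and hence
\[
\sigma_k(D^2U)-\sigma_{k-1}(D^2U)=\sigma_k(D^2u)-\sigma_{k-2}(D^2u)=0.
\]
So Case 1 applies to $U$ in dimension $n+1$.
We have $|DU|\leq\|Du\|_{L^\infty(B_1)}+1$ in the unit ball of $\R^{n+1}$
and, for a solution in $B_2$, $|U|\leq\|u\|_{L^\infty(B_2)}+2$ in the ball of radius $2$.
Since $|D^2u(0)|\leq|D^2U(0)|$, both estimates follow.
\qed

\section{Extension to a class of Hessian equations}\label{sec.general}

\begin{proposition}\label{prop.general}
Let $n\geq2$, and let $\Gamma$ be an open symmetric convex cone
with $\Gamma_n\subset\Gamma\subset\Gamma_1$.
Let $f\in C^2(\Gamma)\cap C^0(\ol\Gamma)$ be symmetric, concave and homogeneous of degree one,
with $f>0$ and $f_i:=\partial f/\partial\lambda_i>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$.
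Assume that for some $c\in(0,1]$,
\begin{equation}\label{eqn.structure}
(1+\lambda_i^2)f_i(\lambda)\geq c\sum_{j=1}^nf_j(\lambda)
\quad\text{whenever }f(\lambda)=1\text{ and }1\leq i\leq n.
\end{equation}
Then every $u\in C^3(B_2)$ with $\lambda(D^2u)\in\Gamma$ and $f(\lambda(D^2u))=1$ satisfies
\[
\sup_{B_{1/2}}|D^2u|\leq\exp\Big(C(n,c)\big(1+\|u\|_{L^\infty(B_2)}\big)^2\Big).
\]
\end{proposition}

\begin{remark}
In \cite[Proposition 4.1]{LW26c} it is also assumed that $f_i\geq c\sum_jf_j$ when $\lambda_i<0$,
and the constant depends on $f$ and $\Gamma$ as well.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop.general}]
For a symmetric matrix $M$, the function $\tau\mapsto f(\lambda(M-\tau I))$
decreases strictly from $+\infty$ to $0$ on the half-line where it is defined.
Let $G(M)$ be the value of $\tau$ at which it equals $1$.
The equation becomes $G(D^2u)=0$.
The function $G$ is invariant under orthogonal conjugation.
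It is concave, because $G(M)\geq\tau$ holds exactly when $M-\tau I$
lies in the convex set $\{f\circ\lambda\geq1\}$.
By the implicit function theorem $G$ is $C^1$,
and $(G^{ij}(M))$ is the derivative of $f\circ\lambda$ at $M-G(M)I$ divided by its trace.
So $(G^{ij})>0$ and $\sum_iG^{ii}=1<n$.

Let $G(X)=G(Y)=0$, and consider the concave function $\gamma(s):=G(Y[s])$ for $s\geq Y_{11}$.
As in \eqref{eqn.average} we have $\gamma\geq0$, and \eqref{eqn.structure} gives
\[
\gamma'(s)\geq\frac{c}{1+(s-\gamma(s))^2}.
\]
We deduce that $\gamma'(s)\geq c(1+s^+)^{-2}$.
This is immediate if $s\geq\gamma(s)$. Suppose that $s<\gamma(s)$.
Since $\Gamma\subset\Gamma_1$, we have $n\gamma(t)<t+\tr Y'$ for all $t\geq Y_{11}$,
so $\gamma(t)<t$ for large $t$.
Hence $\gamma(s_1)=s_1$ for some $s_1>s$,
and concavity gives $\gamma'(s)\geq\gamma'(s_1)\geq c$.

It follows that for $Y_{11}\leq a\leq b$,
\[
G^{ij}(X)\big(Y[b]-X\big)_{ij}\geq\gamma(b)\geq c\int_a^b\frac{ds}{(1+s^+)^2}.
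\]
Thus \eqref{eqn.trace} and \eqref{eqn.matrix} hold with $G$ and $1/c$ in place of $F$ and $k$.
Apart from these two inequalities, the proofs of Lemmas \ref{lem.Hessian} and \ref{lem.gradient}
use only ellipticity, rotation invariance, the once differentiated equation and $\Delta u>0$.
They therefore give \eqref{eqn.main-C0} with a constant $C(n,c)$.
We conclude by applying this bound to $x\mapsto4u(\bar x+x/2)$ for each $\bar x\in B_{1/2}$.
\end{proof}

\begin{thebibliography}{LW26b}

\bibitem[ALM13]{ALM13}
B. Andrews, M. Langford, and J. McCoy,
Non-collapsing in fully non-linear curvature flows,
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 30 (2013), 23--32.

\bibitem[B15]{B15}
S. Brendle,
A sharp bound for the inscribed radius under mean curvature flow,
Invent. Math., 202 (2015), 217--237.

\bibitem[C15]{C15}
C.-Q. Chen,
The interior gradient estimate of Hessian quotient equations,
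J. Differential Equations, 259 (2015), 1014--1023.

\bibitem[CNS85]{CNS85}
L. Caffarelli, L. Nirenberg, and J. Spruck,
The Dirichlet problem for nonlinear second-order elliptic equations.
III. Functions of the eigenvalues of the Hessian,
Acta Math., 155 (1985), 261--301.

\bibitem[DZ26]{DZ26}
W.-S. Dong and R.-J. Zhang,
Interior Hessian estimates for Hessian quotient equations,
arXiv:2608.19087 (2026).

\bibitem[GQ19]{GQ19}
P.-F. Guan and G.-H. Qiu,
Interior $C^2$ regularity of convex solutions to prescribing scalar curvature equations,
Duke Math. J., 168 (2019), 1641--1663.

\bibitem[H59]{H59}
E. Heinz,
On elliptic Monge--Amp\`ere equations and Weyl's embedding problem,
J. Analyse Math., 7 (1959), 1--52.

\bibitem[HLT26]{HLT26}
J.-Y. Hung, J.-K. Liu, and N. S. Trudinger,
A new approach to interior estimates for fully nonlinear elliptic equations,
arXiv:2610.15457 (2026).

\bibitem[HS99]{HS99}
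G. Huisken and C. Sinestrari,
Convexity estimates for mean curvature flow and singularities of mean convex surfaces,
Acta Math., 183 (1999), 45--70.

\bibitem[IL90]{IL90}
H. Ishii and P.-L. Lions,
Viscosity solutions of fully nonlinear second-order elliptic partial differential equations,
J. Differential Equations, 83 (1990), 26--78.

\bibitem[Lu25]{Lu25}
S.-Y. Lu,
Interior $C^2$ estimate for Hessian quotient equation in general dimension,
Ann. PDE, 11 (2025), Paper No. 17.

\bibitem[LT26]{LT26}
S.-Y. Lu and Y.-L. Tsai,
A note on interior $C^2$ estimate for general Hessian quotient equation,
Commun. Pure Appl. Anal., 33 (2026), 88--100.

\bibitem[LW26a]{LW26a}
Z.-S. Li and K. Wu,
A concavity inequality and interior $C^2$ estimate for Hessian quotient equations,
arXiv:2608.17405 (2026).

\bibitem[LW26b]{LW26b}
Z.-S. Li and K. Wu,
Interior Hessian estimates for the quadratic Hessian equation,
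arXiv:2608.23233 (2026).

\bibitem[LW26c]{LW26c}
Z.-S. Li and K. Wu,
Interior Hessian estimates for $k$-convex solutions of Hessian quotient equations,
arXiv:2610.18252 (2026).

\bibitem[M21]{M21}
C. Mooney,
Strict $2$-convexity of convex solutions to the quadratic Hessian equation,
Proc. Amer. Math. Soc., 149 (2021), 2473--2477.

\bibitem[MSY19]{MSY19}
M. McGonagle, C. Song, and Y. Yuan,
Hessian estimates for convex solutions to quadratic Hessian equation,
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 36 (2019), 451--454.

\bibitem[MY26]{MY26}
X.-Q. Mei and J. Yan,
Interior $C^2$ estimate for semi-convex solutions to a class of
Hessian quotient equations in arbitrary dimensions,
arXiv:2604.23349 (2026).

\bibitem[P78]{P78}
A. V. Pogorelov,
The Minkowski multidimensional problem,
Halsted Press, New York--Toronto--London, 1978.

\bibitem[Q24]{Q24}
G.-H. Qiu,
Interior Hessian estimates for $\sigma_2$ equations in dimension three,
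Front. Math., 19 (2024), 577--598.

\bibitem[QY26]{QY26}
G.-H. Qiu and J. Yan,
Interior estimates for Hessian quotient equations,
arXiv:2609.24549 (2026).

\bibitem[SY20]{SY20}
R. Shankar and Y. Yuan,
Hessian estimate for semiconvex solutions to the sigma-$2$ equation,
Calc. Var. Partial Differential Equations, 59 (2020), Paper No. 30.

\bibitem[SY25]{SY25}
R. Shankar and Y. Yuan,
Hessian estimates for the sigma-$2$ equation in dimension four,
Ann. of Math., 201 (2025), 489--513.

\bibitem[T26]{T26}
Y.-L. Tsai,
A concavity inequality for Hessian quotient equations,
arXiv:2608.16383 (2026).

\bibitem[Tru95]{Tru95}
N. S. Trudinger,
On the Dirichlet problem for Hessian equations,
Acta Math., 175 (1995), 151--164.

\bibitem[U90]{U90}
J. I. E. Urbas,
On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations,
Indiana Univ. Math. J., 39 (1990), 355--382.

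\bibitem[WY09]{WY09}
M. Warren and Y. Yuan,
Hessian estimates for the sigma-$2$ equation in dimension $3$,
Comm. Pure Appl. Math., 62 (2009), 305--321.

\bibitem[W26]{W26}
K. Wu,
Interior Hessian estimates for $k$-convex solutions of Hessian quotient equations with $2k>n$,
arXiv:2609.23006 (2026).

\end{thebibliography}
\end{document}
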